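# Phase-locked activity inside scale-free avalanches: exact results for sandpiles with an oscillating threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortical activity contains both rhythms and avalanches with no characteristic size. Simulations by Moosavi, Montakhab and Valizadeh indicate that a sandpile with an oscillating toppling threshold does too. We prove such a coexistence on finite-dimensional lattices, with no expansion in the amplitude or the period. In the square-lattice Bak–Tang–Wiesenfeld sandpile, with the threshold raised by one grain during half of each cycle, almost every large avalanche is locked to the cycle. At most a fraction $1/3+\epsilon$ of its topplings fall in the raised half, with exceptions that are stretched-exponentially rare in its size. Averaged over all topplings in a large system, the fraction is at most $1/8$. In this and every other Abelian sandpile of our class, the oscillation leaves the size distribution exactly unchanged and preserves the duration exponents. For the stochastic Zhang model we prove that the mean avalanche size grows as $L^2$ for every subthreshold amplitude and every period, and that strong modulation locks the activity.

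## I. INTRODUCTION

Many slowly driven systems relax in bursts of all sizes, and self-organized criticality (SOC) explains how this can happen without tuning [1]. Many systems also oscillate. Since an oscillation singles out a time scale, it is not obvious that one signal can do both.

The cortex is the best known case. It produces rhythms over a wide band of frequencies [2], as well as neuronal avalanches with power-law statistics [3], and the two have been recorded together [4].

Several explanations have been offered, including a balance of excitation and inhibition [5], finite-size effects [6], proximity to a synchronization transition [7] and adaptive feedback [8]. These rest on simulation or on mean-field theory. A sandpile with an oscillating anisotropy has also been simulated [9]. The closest analytical work is that of Pausch, Garcia-Millan and Pruessner [10], who treat a branching process with an oscillating extinction rate by perturbative field theory. Their process has no spatial structure, and it does not reach criticality by itself.

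Moosavi, Montakhab and Valizadeh (MMV) [11] posed the question within SOC. They made the threshold of the two-dimensional stochastic Zhang model [12] oscillate. Numerically, they found oscillations inside the avalanches, unchanged exponents, an amplitude that grows with the period, and the strongest response at criticality.

Here we establish coexistence as a theorem. We know of no earlier proof in a spatially extended self-organizing model. The key quantity is the amount by which a site exceeds the lowest threshold when it topples. A site needs this *overshoot* to topple while the threshold is raised, and we show that the critical state supplies too little of it. Our strongest results concern Abelian topplings. For the Zhang rule we obtain part of the picture, and Sec. IV states what remains open.

## II. THE MODEL

Each site $i$ of a box $\Lambda\subset\mathbb Z^d$, with $d\ge2$, side $L$ and $N=L^d$ sites, carries an energy $V_i\ge0$. The slow drive adds a bounded random amount $v$, of mean $\bar v$, to a uniformly chosen site. The fast dynamics then runs with the threshold

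$$\theta_t=\theta_{\min}+r_t ,\qquad \theta_{\min}>0. \tag{1}$$

The sequence $r_t$ has period $T$ and minimum $0$. We write $\bar r$ for its time average and put $\Omega=2\pi/T$. Each avalanche begins at a random point of the cycle.

At step $t$, all sites with $V_i\ge\theta_t$ topple in parallel. A toppling site releases an amount $y$, and its neighbor $j$ receives $W_jy$. Energy sent out of $\Lambda$ is lost. The weights are nonnegative, exchangeable, sum to one, and are drawn independently at each toppling. We measure their randomness by

$$\gamma=1-(2d)^2\,\mathbb E[W_aW_b],\qquad a\ne b, \tag{2}$$

which is nonnegative, and we assume $\gamma<1$.

We consider two rules. The *Zhang rule* is $y=V_i$. The *Abelian rule* is $y=K$, with a constant $K\le\theta_{\min}$. Two Abelian models with integer heights and $v=1$ are standard:

- The Bak–Tang–Wiesenfeld (BTW) model [1] has $K=\theta_{\min}=2d$, $W_j=1/2d$ and $\gamma=0$.
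- The Abelian Manna model [13] has $K=\theta_{\min}=2$. Each grain goes to an independent random neighbor, so $\gamma=1/2$.

For the square-lattice BTW model, the MMV toppling condition reads $V_i+\delta\sin(\Omega t+\phi_0)>4$. For even $T$ and any $0<\delta<1$, the threshold is then $4$ during half of the cycle and $5$ during the other half. We call this the *half-cycle modulation*. It is the smallest amplitude that integer heights allow, about $\pm11\%$ of the mean threshold.

The activity $x_t$ is the number of topplings at step $t$. The size is $S=\sum_tx_t$, and the duration $D$ is the step of the last toppling. Averages are per addition, so $S=0$ is allowed.

We declare an avalanche finished when a whole period passes without a toppling. All energies are then below $\theta_{\min}$. This differs from MMV, who stop at the first silent step. We will point out which result holds under both conventions.

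We use the following facts about the BTW model on a finite graph with a sink [14,15].

- The outcome of a complete relaxation does not depend on the order of topplings.
- The stationary state is uniform on the recurrent configurations. Their number is the number $\kappa$ of spanning trees. Each class of configurations modulo topplings contains exactly one of them.
- A nonempty set of sites is *forbidden* if each of its sites has fewer grains than it has neighbors in the set. A stable configuration is recurrent exactly when it has no forbidden set. Additions and topplings never create one.
- Equivalently, a stable configuration is recurrent exactly when it passes the *burning test*: the sites can be ordered, starting with the sink, so that each has at least as many grains as it has later neighbors.

By the first fact, the oscillation does not change the stationary state of the BTW model.

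## III. RESULTS

We begin with the activity inside a single avalanche.

**Theorem 1.** *Add a grain at any site $o$ of the stationary BTW model on the square lattice. For every $L$, every sequence $r_t$ as above, every $\epsilon>0$ and every $s\ge1$,*

$$\mathrm{Prob}\Big[S\ge s\ \text{ and }\ \sum_t r_tx_t>\big(\tfrac13+2\epsilon\big)S\Big]\le\frac{e^{-\epsilon^3\sqrt s}}{1-e^{-2\epsilon^2}} . \tag{3}$$

For the half-cycle modulation, $\sum_tr_tx_t$ is the number of topplings in the raised half. Without locking it would be close to $S/2$.

*Proof.* **Step 1: the total overshoot does not depend on the order.** Perform the topplings one at a time, and let $O$ be the sum of $V_i-4$ at the moments of toppling. Let $\Delta$ be the toppling matrix, with $\Delta_{ii}=4$ and $\Delta_{ij}=-1$ for neighbors. Consider the quadratic energy $V^{\mathsf T}\Delta^{-1}V$, familiar from chip-firing theory [16].

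A toppling at $i$ lowers this energy by $2V_i-4=2(V_i-4)+4$. Its total decrease is therefore $2O+4S$. Since $S$ and the final state are independent of the order, so is $O$.

If a parallel step is performed one site at a time, the heights at toppling can only increase. Each toppling at step $t$ thus contributes at least $r_t$, and

$$\sum_tr_tx_t\le O. \tag{4}$$

We may now compute $O$ in any convenient order.

**Step 2: waves.** We use the decomposition of Ivashkevich, Ktitarev and Priezzhev [17]. Topple $o$ once and relax all other sites. Repeat as long as $o$ is unstable. Each round is a *wave*, and no site topples twice in one wave.

Let $\mathcal I$ be the set of configurations $z$ with $z_o=4$, all other sites stable, and no forbidden set. Every wave starts from an element of $\mathcal I$.

A given $z$ occurs for at most one recurrent initial state and one wave number. Indeed, the class of $z$ modulo topplings determines the initial state. Since $\Delta$ is invertible, the difference between the two configurations then determines how often $o$ has toppled. Hence the expected number of waves with a given property is at most the number of $z\in\mathcal I$ with that property, divided by $\kappa(\Lambda)$. Here $\kappa(\Lambda)$ counts spanning trees of the box with its sink.

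Fix a connected set $U\ni o$ of $n$ sites, and let $\deg_U(i)$ be the number of neighbors of $i$ in $U$. The wave started from $z$ topples exactly $U$ if and only if two conditions hold:

(a) $U$ can be ordered, starting with $o$, so that each $i\ne o$ has at least $4-z_i$ earlier neighbors.

(b) Each $j\in\Lambda\setminus U$ has $z_j+\deg_U(j)\le3$.

Put $\sigma_i=z_i-4+\deg_U(i)$ for $i\in U\setminus\{o\}$. Then (a) is the burning test for $\sigma$ on the graph induced by $U$, with sink $o$.

Under (a), no forbidden set meets $U$, because its earliest site in $U$ would have too many grains. So (b) and the absence of forbidden sets constrain only the heights outside $U$. They say that these heights are recurrent on the graph obtained by deleting $U$ and its edges from the box with its sink.

The inside and outside conditions are therefore independent. This has two consequences.

First, among the $z$ whose wave is $U$, the configuration $\sigma$ is uniformly distributed over the recurrent configurations of $U$.

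Second, the number of these $z$ is the number of two-tree spanning forests in which one tree spans $U$ and the other contains the sink. Add to such a forest an edge leaving $U$, chosen by a fixed rule. This gives a spanning tree. Given $n$, the forest can be recovered, since at most one edge on the tree path from $o$ to the sink cuts off exactly $n$ sites. Consequently

$$\#\{z\in\mathcal I:\ \text{the wave has size }n\}\le\kappa(\Lambda). \tag{5}$$

**Step 3: the overshoot of a wave.** In the order (a), site $i\neq o$ overshoots by $\sigma_i$ minus its number of later neighbors in $U$. Site $o$ does not overshoot. The wave therefore contributes

$$\ell=\sum_{i\in U\setminus\{o\}}\sigma_i-|E(U)|+\deg_U(o)$$

to $O$, where $E(U)$ is the edge set of $U$.

Merino's theorem [18] states that the generating function of $\ell$ over recurrent configurations is the Tutte polynomial $T_U(1,\cdot)$. Explicitly,

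$$\sum_\sigma(1+\lambda)^{\ell}=\sum_B\lambda^{c(B)}. \tag{6}$$

Here $B$ runs over the connected spanning subgraphs of $U$, and $c(B)=|E(B)|-n+1$ counts independent cycles. In particular $\ell\le m$, where $m=|E(U)|-n+1<n$.

**Step 4: large overshoots are exponentially rare.** We claim that every finite connected subgraph $B$ of the square lattice satisfies

$$\kappa(B)\ge3^{c(B)}. \tag{7}$$

The method is that of Tapp [19], who bounds $\kappa(B)$ in terms of unit squares. We need all cycles to count.

Visit the sites row by row, from bottom to top and from left to right. At site $i$, insert first the edge to the site $b$ below and then the edge to the site $a$ on the left, whenever these belong to $B$. Follow the product of the tree numbers of the components.

An edge joining two components leaves the product unchanged. By Kirchhoff's formula, an edge closing a cycle multiplies it by $1+R$, where $R$ is the effective resistance between its ends before insertion. Only the edge $ia$ can close a cycle, and only if $ib$ is present. In that case $R=1+R(a,b)$, with $R(a,b)$ measured on the sites preceding $i$.

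To bound $R(a,b)$, take $i=(0,0)$, $a=(-1,0)$ and $b=(0,-1)$. Insert all lattice edges between sites preceding $i$. Then short all these sites into one node, except $a$, $b$, $(-2,0)$, $(1,-1)$ and $(0,-2)$. By Rayleigh's principle, neither operation raises the resistance.

The conductance from $a$ to the shorted node is $1+\frac23$. The conductance from $b$ to that node is $1+\frac23+\frac34$. Thus

$$R(a,b)\ge\tfrac35+\tfrac{12}{29}>1 .$$

Each of the $c(B)$ cycle-closing edges contributes a factor larger than $3$, which proves (7).

Now count pairs consisting of a spanning tree of $U$ and $k$ further edges of $U$:

$$\kappa(U)\binom mk=\sum_{B:\,c(B)=k}\kappa(B)\ \ge\ 3^k\,\#\{B:c(B)=k\}.$$

With (6), this gives, for uniform $\sigma$ and $\lambda\ge0$,

$$\mathbb E\,(1+\lambda)^\ell\le(1+\lambda/3)^m\le(1+\lambda/3)^n .$$

The right side is the generating function of a binomial variable with parameters $n$ and $1/3$. The Chernoff–Hoeffding bound gives, for every shape $U$,

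$$\mathrm{Prob}\big[\ell>(\tfrac13+\epsilon)n\big]\le e^{-2\epsilon^2n}. \tag{8}$$

**Step 5: summing over waves.** Let $u_i$ be the number of topplings at $i$, with $u_i=0$ outside $\Lambda$. The number of waves is $u_o$. Heights start at most at $4$ and end nonnegative, so

$$u_i\le1+\tfrac14\sum_{j\sim i}u_j$$

on the whole lattice. Iterate this $k$ times. The $k$-step probabilities of the planar random walk are at most $1/k$, so $u_o\le k+S/k$. The choice $k=\lceil\sqrt S\,\rceil$ gives $u_o\le3\sqrt S$.

Put $n_0=\epsilon\sqrt s/2$. Call a wave *bad* if $n\ge n_0$ and $\ell>(\frac13+\epsilon)n$. By (5) and (8), the expected number of bad waves is at most $\sum_{n\ge n_0}e^{-2\epsilon^2n}$, which is at most the right side of (3).

Suppose that $S\ge s$ and no wave is bad. A wave with $n<n_0$ has $\ell<n\le\frac13n+\frac23n_0$. Summing over all waves,

$$O\le(\tfrac13+\epsilon)S+\tfrac23n_0\cdot3\sqrt S\le(\tfrac13+2\epsilon)S .$$

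Together with (4), this proves the theorem. ∎

The exceptions in (3) are negligible even among large avalanches. For $o$ at the center and $L\to\infty$, Bhupatiraju, Hanson and Járai [20] proved $\mathrm{Prob}[S\ge s]\ge s^{-3/8+o(1)}$, and the avalanches are almost surely finite [21]. Given $S\ge s$, the probability of an exception is therefore at most $e^{-c\sqrt s}$ for large $s$, with $c=c(\epsilon)>0$.

These avalanches span many cycles. At most $2t^2-2t+1$ sites can topple at step $t$, so $D\ge S^{1/3}$.

Theorem 1 is a property of the self-organized state, and not of the toppling rule alone. On a background of height $3$, a large square wave has $\ell=m\approx n$.

We next translate the bound into an amplitude and a power spectrum. Fold the activity on the cycle: let $\rho_k$ be $T$ times the fraction of topplings at phase $k$, so that $\rho$ has mean one. Define

$$A=\max_k\rho_k-\min_k\rho_k,\qquad X(\nu)=\sum_tx_te^{-i\nu t},\qquad \mu_p=\frac1T\sum_k|r_k-\bar r|^p .$$

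Thus $A$ is the phase-locked, peak-to-trough amplitude in units of the mean activity.

Suppose $\sum_tr_tx_t\le\omega S$ with $\omega<\bar r$. Then, for any constant $c$,

$$\frac1T\sum_k(\bar r-r_k)(\rho_k-c)\ge\bar r-\omega .$$

Take $c$ to be the midrange of $\rho$. Alternatively, take $c=1$ and apply the Cauchy–Schwarz inequality and Parseval's identity. The two choices give

$$A\ge\frac{2(\bar r-\omega)}{\mu_1},\qquad \sum_{j=1}^{T-1}\frac{|X(j\Omega)|^2}{|X(0)|^2}\ge\frac{(\bar r-\omega)^2}{\mu_2}. \tag{9}$$

For the half-cycle modulation and $\omega\to1/3$, these bounds are $2/3$ and $1/9$. Almost every large avalanche thus has a finite relative amplitude, and carries power of order $S^2$ at the harmonics of the drive. Neither bound depends on $L$ or $T$.

For pulsed input the amplitude grows with the period. If $r_t=0$ during $w$ steps per cycle and $r_t=1$ otherwise, a fraction at least $1-\omega$ of the topplings falls in those $w$ steps. Hence

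$$(1-\omega)\,T/w-1\le A\le T .$$

At fixed $w$, the amplitude is of order $T$.

We turn to the statistics of size and duration. The next result follows from Dhar's Abelian property [14] and a no-passing argument of Middleton's type [22].

**Theorem 2.** *Consider the Abelian rule, with any weights and in any dimension, and let $w$ be the number of steps per cycle with $r_t=0$. The model can be coupled to the one with constant threshold $\theta_{\min}$ so that, in every avalanche, each site topples equally often in both. The durations $D$ and $D_0$ in the two models satisfy*

$$D_0\le D\le T\lceil D_0/w\rceil . \tag{10}$$

*Proof.* Use the same additions in both models, and the same weights for the $k$-th toppling of each site. Within an avalanche, the energies are then functions $V_i(u)$ of the toppling counts $u$. One unperturbed step is the map

$$\Phi(u)_i=u_i+\mathbf 1\{V_i(u)\ge\theta_{\min}\}.$$

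This map preserves order. Indeed, let $u\le u'$. If $u_i<u_i'$, then $\Phi(u)_i\le u_i'$. If $u_i=u_i'$, then $V_i(u)\le V_i(u')$. In both cases $\Phi(u)_i\le\Phi(u')_i$.

A perturbed step sends $u$ to a vector between $u$ and $\Phi(u)$, and to $\Phi(u)$ itself when $r_t=0$. Let $n(t)$ count the steps up to $t$ at which $r$ vanishes. By induction, the perturbed counts satisfy

$$\Phi^{n(t)}(0)\le u(t)\le\Phi^t(0).$$

The sequence $\Phi^t(0)$ first reaches its limit at $t=D_0$, and $n(T\lceil D_0/w\rceil)\ge D_0$. A silent period contains a step with $r_t=0$, so it occurs only at a fixed point of $\Phi$. Both claims follow. The final configurations agree, so the coupling continues to the next avalanche. ∎

The distributions of size, area and radius are therefore exactly the unperturbed ones, for every $L$. For durations,

$$\mathrm{Prob}[D_0>t]\le\mathrm{Prob}[D>t]\le\mathrm{Prob}\big[D_0>w\lfloor t/T\rfloor\big],$$

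and positive moments of $D$ change by factors bounded uniformly in $L$. Every tail exponent and moment exponent that exists in the unperturbed model is preserved. This includes the two-dimensional Manna model, whose exponents are known only numerically.

To reach other dimensions, random weights and the Zhang rule, we average over avalanches. Let $P$ be the transition matrix of the simple random walk killed outside $\Lambda$, and let $G=(1-P)^{-1}$. The mean exit time from $i$ is $h_i=\sum_jG_{ij}$. Its spatial average $\bar h$ is of order $L^2$. Define

$$e_L=\frac{\mathbb E[v^2]\,\mathrm{tr}\,G}{\bar v\,N\bar h}=O(L^{-2}\log L).$$

Brackets denote expectations averaged over the first $n$ additions, with $n\to\infty$, along a subsequence if necessary. Let $\bar E=\langle\sum_ih_iV_i\rangle/(N\bar h)$ be the weighted mean energy just before an addition. Write $\langle\theta\rangle_x=\langle\sum_t\theta_tx_t\rangle/\langle S\rangle$ for the threshold averaged over topplings, and similarly for other functions of the phase.

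**Theorem 3.** *For the Abelian rule, $\langle S\rangle=\bar v\bar h/K$ and*

$$\langle\theta\rangle_x\le\bar E+\tfrac12(1+\gamma)K+\tfrac12e_L . \tag{11}$$

*For the Zhang rule,*

$$\langle\theta\rangle_x\le\frac{2\bar E+e_L}{1-\gamma},\qquad \frac{(1-\gamma)\,\bar v\bar h}{2\bar E+e_L}\le\langle S\rangle\le\frac{\bar v\bar h}{\theta_{\min}} . \tag{12}$$

*Proof.* Let $y$ be the vector of amounts released in one step. Then

$$V'=V-(1-P)y+\chi ,$$

where the noise $\chi$ has conditional mean zero. We follow the two quantities $Q=\sum_ih_iV_i$ and $H=V^{\mathsf T}GV$.

A step lowers $Q$ by $\sum_iy_i$ on average, so $S$ has finite expectation. At fixed $L$, both $Q$ and $H$ are bounded, since the total energy cannot grow during an avalanche. We may therefore sum expected changes over complete avalanches, and the long-run mean change of each quantity is zero.

An addition raises $Q$ by $\bar v\bar h$ on average. This gives the usual conservation identity [14],

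$$\Big\langle\sum_{\rm topplings}y\Big\rangle=\bar v\bar h . \tag{13}$$

For $H$, one step gives

$$\mathbb E[H'-H\mid V,y]=-2V\!\cdot y+y^{\mathsf T}(1-P)y+\sum_i\gamma_iy_i^2, \tag{14}$$

where $\gamma_i=\sum_{a,b}\mathrm{Cov}(W_a,W_b)\,G_{ab}$. The sum runs over the neighbors of $i$, and $G$ is set to zero outside $\Lambda$.

The covariance matrix has zero row sums and off-diagonal entries $-\gamma/(2d)^2$. Hence

$$\gamma_i=\frac{\gamma}{2(2d)^2}\sum_{a,b}R_{ab},\qquad R_{ab}=G_{aa}+G_{bb}-2G_{ab}.$$

Let $f_j=G_{ja}-G_{jb}$. Then $R_{ab}=f_a-f_b=f^{\mathsf T}(1-P)f$. With $\hat p(k)=d^{-1}\sum_\alpha\cos k_\alpha$, the Cauchy–Schwarz inequality in Fourier space gives

$$R_{ab}\le\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac{|e^{ik\cdot a}-e^{ik\cdot b}|^2}{1-\hat p(k)} .$$

The numerator, averaged over $a$ and $b$, equals $2(1-\hat p^2)$. Since $1+\hat p$ has mean one, $\gamma_i\le\gamma$.

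Also $y^{\mathsf T}Py\ge0$. So a step lowers $H$ on average by at least $\sum_i[2V_iy_i-(1+\gamma)y_i^2]$. An addition raises $H$ by $\bar v\bar h(2\bar E+e_L)$ on average. Therefore

$$\Big\langle\sum_{\rm topplings}\big[2V_iy-(1+\gamma)y^2\big]\Big\rangle\le\bar v\bar h\,(2\bar E+e_L). \tag{15}$$

For $y=K$, Eq. (13) gives $\langle S\rangle$. Dividing (15) by $2K\langle S\rangle$ and using $V_i\ge\theta_t$ gives (11).

For $y=V_i$, the left side of (15) is $(1-\gamma)\langle\sum y^2\rangle$. The Cauchy–Schwarz inequality and (13) give

$$\langle\theta\rangle_x\le\frac{\bar v\bar h}{\langle S\rangle}=\frac{\langle\sum y\rangle}{\langle S\rangle}\le\frac{\langle\sum y^2\rangle}{\langle\sum y\rangle}\le\frac{2\bar E+e_L}{1-\gamma}.$$

Since $\langle\theta\rangle_x\ge\theta_{\min}$, all of (12) follows. ∎

For the BTW model, Eq. (11) reads $\langle r\rangle_x\le\bar E-d+e_L/2$. The weights $h_i/(N\bar h)$ are $O(1/N)$, and the height distribution far from the boundary converges [23]. So $\bar E$ tends to the infinite-volume mean height.

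Levine and Peres [24] showed that this height is $d+(\xi_d-1)/2$. Here $\xi_d$ is the expected number of neighbors of the origin on an infinite loop-erased random walk started at the origin. Thus

$$\limsup_{L\to\infty}\langle r\rangle_x\le\omega_d=\frac{\xi_d-1}{2}. \tag{16}$$

On the square lattice $\xi_2=5/4$ [25], so $\omega_2=1/8$. **In the large-system limit, at least seven eighths of all topplings occur in the low half of the cycle, whatever the period.** The argument leading to (9) applies to the mean profile, and gives a relative amplitude of at least $3/2$.

For $d\ge3$, a neighbor $j$ lies on the loop-erased walk only if the last visit of the walk to $\{0,j\}$ is at $j$. By the last-exit decomposition, this has probability

$$\frac{G_{0j}}{G_{00}+G_{0j}}=\frac{p_d}{1+p_d},$$

where $G$ is now the Green function of $\mathbb Z^d$ and $p_d$ is Pólya's return probability. Hence $\omega_d\le dp_d/(1+p_d)-1/2$. The standard values $p_3\approx0.3405$, $p_4\approx0.1932$ and $p_5\approx0.1352$ give

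$$\omega_3<0.27,\qquad\omega_4<0.15,\qquad\omega_5<0.10 .$$

For $d\ge5$, Hutchcroft [26] proved that $\mathrm{Prob}[S\ge s]$ is of order $s^{-1/2}$ in infinite volume. By Theorem 2, the half-cycle model in $d=5$ has the size exponent $3/2$ of neuronal avalanches. By (16), more than $90\%$ of its activity lies in one half of the cycle.

For the Manna model, $\bar E\le1$, so (11) gives $\langle r\rangle_x\le1/2+o(1)$. Its activity is locked whenever $\bar r>1/2$, in every dimension $d\ge2$.

Now consider the Zhang rule. The proof of Theorem 3 uses only that topplings occur at $V_i\ge\theta_t$ and that energies are bounded between avalanches. So (12) also holds with the MMV conventions for starting and stopping an avalanche, where $\bar E\le\max(1,\max_t\theta_t)$. For the model they simulated,

$$c_1L^2\le\langle S\rangle\le c_2L^2$$

for every period and every amplitude that keeps the threshold positive. The positive constants $c_1,c_2$ do not depend on $T$ or $L$.

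Equation (13) alone would not give the lower bound, because a Zhang toppling has no fixed size. If the size distribution per addition has the finite-size scaling form of Ref. [11], our bounds force $\beta_S(2-\tau_S)=2$. The exponents reported there give $1.98$.

With our stopping convention, $\bar E\le\theta_{\min}$, and (12) also yields a rhythm. Take $\theta_t=1-\delta\sin(\Omega t+\phi_0)$, with $\delta<1$, $T$ a multiple of four and $\phi_0$ a random multiple of $\Omega$. Then

$$\liminf_{L\to\infty}\big\langle\sin(\Omega t+\phi_0)\big\rangle_x\ge\frac{2\delta-1-\gamma}{\delta(1-\gamma)} . \tag{17}$$

The first harmonic of the mean activity is therefore nonzero for $\delta>(1+\gamma)/2$. For weights uniform on the simplex in $d=2$, we have $\gamma=1/5$, and the condition is $\delta>3/5$.

Finally, we consider amplification. Define the locked response per addition as

$$\Gamma=\Big\langle\sum_t(\bar r-r_t)x_t\Big\rangle=\big(\bar r-\langle r\rangle_x\big)\langle S\rangle .$$

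In every case where we have proved locking, $\Gamma$ grows as $L^2$.

Suppose instead that each toppling loses a fraction $\alpha>0$ of the released energy, which makes the model subcritical. Energy balance then bounds $\langle S\rangle$ by a constant times $1/\alpha$, and $\Gamma$ stays bounded as $L\to\infty$. The locked response thus diverges with system size at the critical point and is finite on the dissipative side.

## IV. CONCLUDING REMARKS

An imposed rhythm and scale-free avalanches are compatible in a self-organized lattice model, for two separate reasons. The Abelian property means that the oscillation changes when sites topple, but not how often. The small overshoot of the critical state means that this change of timing must be large. On the square lattice, it is visible in almost every sufficiently large avalanche, and not only on average.

Our results do not cover everything seen in Ref. [11].

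- For the Zhang rule we have proved the $L^2$ law at all amplitudes, but locking only for strong modulation. We have not proved that its individual exponents are unchanged.
- The locking results and the exact invariance treat silent gaps shorter than a period as part of one avalanche.
- We have not derived the amplitude law $T^{0.55}$ observed for a sinusoid. Our linear law concerns pulses.
- The response $\Gamma$ is not the normalized amplitude that MMV found to peak at criticality, and we have not treated the supercritical side.

The constant $1/3$ in Theorem 1 holds for waves of every shape. Since large waves are typically compact, we expect that it can be lowered to the mean value $1/8$.

The mechanism also suggests a measurement. The threshold averaged over firing events cannot exceed the mean potential at firing. A critical network whose units fire only slightly above their lowest threshold must therefore concentrate its activity near the most excitable phase of a periodic input.

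## References

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] G. Buzsáki, *Rhythms of the Brain* (Oxford University Press, 2006).

[3] J. M. Beggs and D. Plenz, J. Neurosci. **23**, 11167 (2003).

[4] E. D. Gireesh and D. Plenz, Proc. Natl. Acad. Sci. USA **105**, 7576 (2008).

[5] S.-S. Poil, R. Hardstone, H. D. Mansvelder and K. Linkenkaer-Hansen, J. Neurosci. **32**, 9817 (2012).

[6] S.-J. Wang *et al.*, Phys. Rev. Lett. **116**, 018101 (2016).

[7] S. di Santo, P. Villegas, R. Burioni and M. A. Muñoz, Proc. Natl. Acad. Sci. USA **115**, E1356 (2018).

[8] F. Lombardi *et al.*, Nat. Comput. Sci. **3**, 254 (2023).

[9] *Sandpiles subjected to sinusoidal drive*, arXiv:2207.14562.

[10] J. Pausch, R. Garcia-Millan and G. Pruessner, *Time-dependent branching processes: a model of oscillating neuronal avalanches*, arXiv:2003.03302.

[11] S. A. Moosavi, A. Montakhab and A. Valizadeh, *Coexistence of scale invariant and rhythmic behavior in self-organized criticality*, arXiv:1807.07213.

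[12] Y.-C. Zhang, Phys. Rev. Lett. **63**, 470 (1989).

[13] S. S. Manna, J. Phys. A **24**, L363 (1991); D. Dhar, Physica A **263**, 4 (1999).

[14] D. Dhar, Phys. Rev. Lett. **64**, 1613 (1990).

[15] S. N. Majumdar and D. Dhar, Physica A **185**, 129 (1992).

[16] M. Baker and F. Shokrieh, J. Combin. Theory A **120**, 164 (2013).

[17] E. V. Ivashkevich, D. V. Ktitarev and V. B. Priezzhev, Physica A **209**, 347 (1994).

[18] C. Merino López, Ann. Comb. **1**, 253 (1997).

[19] K. Tapp, *Spanning tree bounds for grid graphs*, arXiv:2109.05987.

[20] S. Bhupatiraju, J. Hanson and A. A. Járai, *Inequalities for critical exponents in d-dimensional sandpiles*, arXiv:1602.06475.

[21] A. Bou-Rabee, *Sandpile avalanches in two dimensions are finite*, arXiv:2610.13940.

[22] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[23] S. R. Athreya and A. A. Járai, Commun. Math. Phys. **249**, 197 (2004); A. A. Járai and F. Redig, Probab. Theory Relat. Fields **141**, 181 (2008).

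[24] L. Levine and Y. Peres, *The looping constant of $\mathbb Z^d$*, arXiv:1106.2226.

[25] V. S. Poghosyan, V. B. Priezzhev and P. Ruelle, arXiv:1106.5453; R. Kenyon and D. B. Wilson, J. Amer. Math. Soc. **28**, 985 (2015).

[26] T. Hutchcroft, *Universality of high-dimensional spanning forests and sandpiles*, arXiv:1804.04120.
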